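\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\core}{core}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\innp}[1]{\left\langle #1\right\rangle}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathcal{I}}

\title{Zariski Density and the Cost of Subgroup Separability}
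\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Zariski closed subgroup of a finitely generated linear group can be separated in finite quotients of polynomial size. We prove a result in the opposite direction for arbitrary finitely generated groups. If a subgroup can be separated in quotients of polynomial size, and the permutation group induced on its cosets contains a non-abelian free group, then its Zariski closure has positive codimension in some linear representation. It follows that thin subgroups of superrigid lattices are not polynomially separable, with no appeal to the congruence subgroup property. For free groups we determine the worst case degree of the polynomial up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group with a word norm $\norm{\cdot}$ and let $\Delta$ be a subgroup. A finite quotient $\vp\colon\Gamma\to Q$ separates $\gamma$ from $\Delta$ if $\vp(\gamma)\notin\vp(\Delta)$. We call $\Delta$ \textbf{polynomially separable} if there are $C,D$ such that each $\gamma\in\Gamma-\Delta$ is separated from $\Delta$ by a quotient of order at most $C\norm{\gamma}^D$. The infimum of such $D$ is the \textbf{exponent} $\delta_\Gamma(\Delta)$. Louder, McReynolds, and Patel \cite{LMP} proved that finitely generated subgroups of free and surface groups are polynomially separable, by making them Zariski closed in suitable linear representations. They noted that a polynomial bound is necessary for a subgroup to be Zariski closed, and hoped that it would be sufficient in the further cases they considered.

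Our main result passes from a polynomial bound back to a representation. Nothing is assumed about the finite quotients except their size. Representations are finite dimensional, over algebraically closed fields of any characteristic. A bar denotes Zariski closure, and $\core(\Delta)$ is the normal core of $\Delta$.

\begin{thm}\label{T:Main}
Let $\Gamma$ be a finitely generated group and $\Delta$ a polynomially separable subgroup such that $\Gamma/\core(\Delta)$ contains a non-abelian free group. Then there is a representation $\rho$ of $\Gamma$ with
\[ \dim\overline{\rho(\Delta)}<\dim\overline{\rho(\Gamma)}. \]
That is, $\Delta$ lies in a subgroup of infinite index that is closed in the Zariski topology associated to $\rho$.
\end{thm}

This is a partial converse: we do not prove that $\Delta$ itself is Zariski closed (see \S\ref{S:Final}). In \cite{LMP} the exponent is controlled by the dimension of a representation. The same proof gives control in the other direction.

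\begin{thm}\label{T:Uniform}
Let $\Gamma$ be a finitely generated group containing a non-abelian free group and let $D>0$. There is $d=d(\Gamma,D)$ such that every subgroup $\Delta$ with trivial core and $\delta_\Gamma(\Delta)<D$ satisfies $\overline{\rho(\Delta)}\ne\overline{\rho(\Gamma)}$ for some representation $\rho$ of dimension at most $d$.
\end{thm}

In a hyperbolic group, Theorem \ref{T:Main} applies to a quasiconvex subgroup inside each of its overgroups.

\begin{cor}\label{C:Hyp}
Let $\Delta$ be a polynomially separable quasiconvex subgroup of a hyperbolic group $\Gamma$. Every finitely generated $\Lambda<\Gamma$ containing $\Delta$ with infinite index has a representation $\rho$ with $\dim\overline{\rho(\Delta)}<\dim\overline{\rho(\Lambda)}$.
\end{cor}

By strong approximation \cite{Wei}, thin subgroups of an arithmetic group with the congruence subgroup property are not separable. The next corollary gives a quantitative form of this for all superrigid arithmetic groups, whether or not they have that property.

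\begin{cor}\label{C:Thin}
Let $\B{H}$ be a simply connected, almost $\Q$--simple group and let $\Gamma<\B{H}(\Q)$ be commensurable with $\B{H}(\Z)$. Suppose that $\B{H}$ has real rank at least two, or that the non-compact factor of $\B{H}(\B{R})$ is $\Sp(n,1)$, $n\geq2$, or $\mathrm{F}_4^{-20}$. Let $\Delta<\Gamma$ have infinite index and be Zariski dense in $\B{H}$. In the rank one case, assume that $\core(\Delta)$ is finite. Then $\Delta$ is not polynomially separable.
\end{cor}

This covers, for instance, the quasiconvex free subgroups of cocompact lattices in $\Sp(n,1)$ that are Zariski dense in $\B{H}$. So the conclusions of \cite{LMP} fail for some linear hyperbolic groups.

Finally, we return to free groups. By Hall's theorem a finitely generated subgroup is a free factor of a subgroup of some finite index $m$, and the construction of \cite{LMP} induces a representation from that subgroup. We show that the resulting exponent has the optimal order of magnitude in $m$.

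\begin{thm}\label{T:Sharp}
Let $\Gamma$ be a free group of finite rank at least two and let $m\geq2$.
\begin{itemize}
\item[(a)] Every free factor $\Delta$ of a subgroup of index $m$ has $\delta_\Gamma(\Delta)\leq 6m$.
\item[(b)] Some free factor $\Delta$ of a subgroup of index $m$ has $\delta_\Gamma(\Delta)\geq(m-1)/3$. Moreover, $\dim\overline{\rho(\Gamma)}\geq m$ for every representation $\rho$ in which this $\Delta$ is Zariski closed.
\end{itemize}
Consequently, in any finitely generated group containing a non-abelian free group, the exponents of the finitely generated subgroups have no finite upper bound.
\end{thm}

Earlier work on subgroups runs from representations to bounds. Kharlampovich and Vdovina \cite{KV} extended \cite{LMP} to word quasiconvex subgroups of virtually special groups, answering the question posed there, and Hagen and Patel \cite{HP} bound the index of a separating subgroup in such groups. Closest to Theorem \ref{T:Main} is the work of Bou-Rabee and McReynolds \cite{BM16} (see also \cite{KP}). They treat $\Delta=1$, and show that a hyperbolic group is linear exactly when it has polynomial residual finiteness growth with respect to simple groups, or with respect to the groups $\GL(n,\F_q)$. We borrow their use of common multiples of powers to force elements of large order. Our handling of general finite groups follows the constructions of short laws in \cite{KT,Thom}. The passage from a proper subgroup of a finite quotient to a representation uses the theorem of Larsen and Pink \cite{LP} at the non-abelian chief factors, and a module of cocycles at the abelian ones. The proofs depend on the classification of finite simple groups.

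\section{Preliminaries}\label{S:Prelim}

\paragraph{\textbf{Effective separability.}}
The exponent does not depend on the generating set. If $\Delta<\Lambda<\Gamma$ with $\Lambda$ finitely generated, restricting quotients gives $\delta_\Lambda(\Delta)\leq\delta_\Gamma(\Delta)$. If $\vp\colon\Gamma\to Q$ separates $\gamma$ from $\Delta$, then so does $Q/\core(\vp(\Delta))$, which is a quotient of $\Gamma/\core(\Delta)$. Polynomial separability therefore passes to $\Delta/\core(\Delta)<\Gamma/\core(\Delta)$.

\medskip
\paragraph{\textbf{Zariski density.}}
A sequence $(\Delta_j)$ of subgroups of $\Gamma$ is \textbf{asymptotically dense} if, for each finite index subgroup $\Gamma_1$ and each $n$, there is $t$ with the following property. For $j\geq t$, in any representation of $\Gamma_1$ of dimension at most $n$, every $(\Delta_j\cap\Gamma_1)$--invariant subspace has a $\Gamma_1$--orbit of size at most $t$.

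\begin{lemma}\label{L:Dense}
The sequence $(\Delta_j)$ is asymptotically dense in each of the following cases.
\begin{itemize}
\item[(a)] $\Delta_j=\Delta$ for all $j$, and $\dim\overline{\rho(\Delta)}=\dim\overline{\rho(\Gamma)}$ for every $\rho$.
\item[(b)] $\overline{\rho(\Delta_j)}=\overline{\rho(\Gamma)}$ for every $\rho$ of dimension at most $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a $(\Delta_j\cap\Gamma_1)$--invariant subspace of a representation $V$ of $\Gamma_1$, and let $\rho$ be the induced representation, which contains $V$. The closure of $\rho(\Delta_j\cap\Gamma_1)$ stabilizes $W$ and has index at most $[\Gamma:\Gamma_1]$ in $\overline{\rho(\Delta_j)}$. This proves (b), with $t=n[\Gamma:\Gamma_1]$.

In case (a) it shows that every such $W$ has a finite orbit. Suppose that the orbits are unbounded in dimension $n$. In an orbit with more than $R$ points, the $R$--ball of $\Gamma_1$ already moves $W$ to more than $R$ points. An ultraproduct then gives an $n$--dimensional representation and a $(\Delta\cap\Gamma_1)$--invariant subspace with infinite orbit, which is a contradiction.
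\end{proof}

\paragraph{\textbf{Finite groups.}}
Simple groups are non-abelian, and $e(G)$ is the largest order of an element of $G$. We use the following standard facts; for (F2) and (F3) see \cite{GLS}.
\begin{itemize}
\item[(F1)] $e(\Sym(k))=\exp(O(\sqrt{k\log k}))$, by a theorem of Landau. This is $N^{o(1)}$ when $k=O(\log N)$.
\item[(F2)] A finite simple group $S$ is $2$--generated, and $\Out(S)$ is solvable of order $O(\log\abs{S})$.
\item[(F3)] Let $S$ be of Lie type, with adjoint algebraic group $\B{G}$ of dimension $n$. The inner, diagonal, and field automorphisms generate a subgroup $Y(S)$ of index at most $6$ in $\Aut(S)$. The action on the Lie algebra embeds $Y(S)$ in the semilinear group $\GamL(n,q)$, with $q\leq\abs{S}$. The kernel of the resulting map $\chi\colon Y(S)\to\Aut(\F_q)$ is the inner-diagonal group, which contains $S$ with index at most $n$.
\item[(F4)] For bounded $n$ and large $\abs{S}$, a non-trivial projective representation of $S$ outside the defining characteristic has degree at least a fixed positive power of $\abs{S}$ \cite{LS}.
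\item[(F5)] A solvable group of order at most $N$ has derived length at most $3\log_2\log_2N+9$ \cite{Gla}.
\end{itemize}
The \textbf{field order} of a homomorphism $\pi$ to $Y(S)$ is the order of the cyclic group $\operatorname{im}(\chi\circ\pi)$.

\begin{lemma}\label{L:Order}
If $g\in\GamL(n,q)$ and $\chi(g)$ has order $m$, then $g$ has order at most $mq^{n/m}$.
\end{lemma}

\begin{proof}
The linear map $h=g^m$ commutes with $g$, so its minimal polynomial has coefficients in the fixed field $\F_{q_0}$ of $\chi(g)$, where $q_0=q^{1/m}$. Thus $h$ is a unit of the ring $\F_{q_0}[h]$, which has at most $q_0^n$ elements.
\end{proof}

\begin{lemma}\label{L:Degree}
A simple section $S$ of $\Sym(t)$ has a proper subgroup of index at most $t$.
\end{lemma}

\begin{proof}
Take $H<\Sym(t)$ minimal among the subgroups that map onto $S$. The image in $S$ of a proper point stabilizer of $H$ is as required.
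\end{proof}

\begin{lemma}\label{L:LP}
For each $n_0$ there is $n_1$ with the following property. Let $S$ be a sufficiently large simple group of Lie type with $n\leq n_0$, and let $B$ be a proper subgroup. Then some representation of $S$ of dimension at most $n_1$ has a subspace invariant under $B$ but not under $S$.
\end{lemma}

\begin{proof}
Larsen and Pink \cite[Thms.~0.5, 0.6, Prop.~3.5]{LP} attach to the root system a representation $\varrho$ of $\B{G}$ with two properties. First, if every subspace invariant under a finite subgroup $B$ is invariant under $\B{G}$, then $[\B{G}^F,\B{G}^F]\leq B\leq\B{G}^F$ for some Frobenius map $F$. Second, if $S$ is sufficiently large, then every $S$--invariant subspace is $\B{G}$--invariant.

So either $\varrho$ is as required or such an $F$ exists. In the latter case the diagonal subspace of $\Ad\oplus(\Ad\circ F)$ has stabilizer $\B{G}^F\geq B$. It is not $S$--invariant, as otherwise $S=[S,S]\leq[\B{G}^F,\B{G}^F]\leq B$.
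\end{proof}

\section{Large composition factors}\label{S:Large}

In this section we fix $0<\ve<1$, set $\eta=\ve^2/4$, and assume that $N$ is sufficiently large in terms of $\ve$. A simple group $S$ of order at most $N$ is \textbf{large} if $e(S)>N^\eta$, and a chief factor $S^k$ is large if $S$ is. A group of order at most $N$ has at most $1/\eta$ large composition factors.

\begin{lemma}\label{L:Large}
There are $n_0$ and $c>0$, depending only on $\ve$, such that the following hold.
\begin{itemize}
\item[(a)] A large simple group is of Lie type with $n\leq n_0$. Its non-trivial projective representations outside the defining characteristic have degree at least $N^c$.
\item[(b)] Let $\abs{G}\leq N$ and let $S^k$ be a non-abelian chief factor of $G$ that is not large. Each $g\in G$ has a power $g^M$, $1\leq M\leq N^\ve$, that centralizes it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Sporadic groups are too small, and alternating groups are excluded by (F1). A classical group with natural module $\F_q^u$, for $u$ large, has $e(S)\leq q^u$ and $\abs{S}\geq q^{u^2/5}$, so $u$ is bounded. Now apply (F4).

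(b) As $k\leq\log_2N$, a power of $g$ with exponent at most $e(\Sym(k))\abs{\Out(S)}=N^{o(1)}$ induces an inner automorphism of $S^k$. An element of $S^k$ has order at most
\[ \min\{\abs{S},e(S)^k\}\leq\min\{N^{1/k},N^{\eta k}\}\leq N^{\ve/2}. \qedhere \]
\end{proof}

\begin{lemma}\label{L:Core}
Let $\abs{G}\leq N$ and suppose that the large chief factors of $G$ are simple. Let $\I$ be a set of large factors $S_i$ of a chief series, with actions $\pi_i\colon G\to\Aut(S_i)$. There is a smallest normal subgroup $P=P(\I)$ acting non-trivially on every member of $\I$, and it has the following properties.
\begin{itemize}
\item[(a)] $P$ is perfect, and the $\pi_i$ map it onto $\prod_\I S_i$ with solvable kernel $R$.
\item[(b)] Every proper subgroup of $P$ has index at least $N^c$.
\item[(c)] The non-abelian chief factors of $G/P$ are the non-abelian factors outside $\I$. A normal subgroup of $G$ centralizing all of these has solvable image in $G/P$.
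\end{itemize}
\end{lemma}

\begin{proof}
A normal subgroup acts non-trivially on $S_i$ exactly when its image under $\pi_i$ contains $S_i$. This property passes to the commutator of two normal subgroups, so $P$ exists and is perfect.

Let $S^k$ be a non-abelian factor outside $\I$, with centralizer $C$. Distinct non-abelian factors of a chief series have distinct centralizers. The proper quotients of $G/C$ are sections of $\Out(S)\wr\Sym(k)$, so they have no large composition factor by (F1) and (F2). Hence no $\pi_i(G)$ is a quotient of $G/C$ through $\pi_i$, so $C$ acts non-trivially on each $S_i$. Thus $P\leq C$.

It follows that the non-abelian chief factors of $G$ inside $P$ are precisely the $S_i$, which gives (c). By (F2), $P$ acts on each $S_i$ by inner automorphisms. The kernel $R$ centralizes all non-abelian chief factors, so it is solvable, and comparing composition factors gives (a). Every non-trivial quotient of $P$ maps onto some $S_i$. So (b) follows from Lemma \ref{L:Degree} and Lemma \ref{L:Large}(a).
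\end{proof}

The next proposition produces a representation from a subgroup that covers $P/R$ without containing $P$.

\begin{prop}\label{P:Cocycle}
There is $n_2$, depending only on $\ve$, with the following property. Let $P$ and $R$ be as in Lemma \ref{L:Core}. Let $G$ be any group of order at most $N$ that contains $P$ as a normal subgroup and induces inner automorphisms on $P/R$. Let $A<G$ satisfy $P=(A\cap P)R$ and $P\not\leq A$. Then some representation of $G$ of dimension at most $n_2$ has a subspace invariant under $A$ but not under $P$.
\end{prop}

\begin{proof}
There is a chief factor $X/Y$ of $G$ inside $R$ with $P=(A\cap P)X\ne(A\cap P)Y$. We divide by $Y$ and keep the names of the other groups. Then $V=X/Y$ is an irreducible $\F_pG$--module, and the image $B$ of $A\cap P$ is a proper subgroup of $P=VB$ normalized by $A$. Set $\Omega=\overline{\F}_p$. By Clifford's theorem, $V\otimes\Omega$ is a semisimple $P$--module. Its dimension is at most $\log_2N$.

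\emph{A cocycle.} The group $V\cap B$ is a proper $P$--submodule of $V$, and $vb\mapsto v$ defines a cocycle $P\to V/(V\cap B)$ that vanishes on $B$. Choose an irreducible quotient $U$ of $(V/(V\cap B))\otimes\Omega$. We obtain a non-zero cocycle $P\to U$ that vanishes on $B$. As $P$ is perfect, $U$ is non-trivial. Let $V_1$ be the $U$--homogeneous component of $V\otimes\Omega$.

\emph{The action of $R$.} Let $H$ be the image of $P$ on an irreducible constituent $U'$ of $V\otimes\Omega$. We claim that the image of $R$ is central in $H$. An abelian normal subgroup of $H$ has at most $\log_2N$ homogeneous components. By Lemma \ref{L:Core}(b) it has only one, so it consists of scalars.

If the claim fails, take a normal subgroup $M$ of $H$ inside the image of $R$ that is minimal subject to being non-central. Then $[M,M]$ and $Z(M)$ are scalar. Representatives of $M/Z(M)$ are eigenvectors, with distinct characters, for the conjugation action of $M$ on $\mathrm{End}(U')$. Hence $\abs{M/Z(M)}\leq(\log_2N)^2$. By Lemma \ref{L:Core}(b), $H$ acts trivially on $M/Z(M)$, so $[[M,H],H]=1$. As $H$ is perfect, the three subgroups lemma gives $[M,H]=1$. This contradiction proves the claim.

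Put $C=C_P(V)$. By the claim, $P/C$ is a perfect central extension of a product of some of the $S_i$. An automorphism of a perfect group that is trivial modulo the center is trivial. So $G$ induces inner automorphisms on $P/C$, and therefore $V_1$ is $G$--invariant.

\emph{Dimension bounds.} The group $P/C$ is a central product of quasisimple groups, and $U$ is a tensor product of irreducible modules for these. Let $U_i$ be a non-trivial tensor factor. By Lemma \ref{L:Large}(a), $S_i$ has characteristic $p$. Its field of definition $\F_{p^f}$ satisfies $p^f\geq N^{c'}$, with $c'>0$ depending only on $\ve$, and its Schur multiplier is not exceptional.

By Steinberg's tensor product theorem \cite{Ste}, which includes the twisted groups, $U_i$ is uniquely a product $\bigotimes_{a\in\Z/f}L_a^{(p^a)}$ of Frobenius twists of basic modules. Let $J=\{a: L_a\text{ is non-trivial}\}$ and $t=\abs{J}$, so that $\dim U\geq2^t$. Applying the Frobenius automorphism of $\Omega$ translates $J$ by one. Since $J$ has at least $f/t$ translates, $U$ has at least $f/t$ distinct Galois conjugates.

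Now let $L$ be any $\F_pP$--module of order at most $N$, and let $\mu$ be the multiplicity of $U$ in $L\otimes\Omega$. The Galois conjugates of $U$ have the same multiplicity, so $N\geq p^{\mu(f/t)\dim U}$. That is,
\[ \mu\dim U\leq t/c'\leq(\log_2\dim U)/c'. \]
Taking $L=V$ bounds $\dim U$ and $\dim V_1$. Taking $L=C/[C,C]C^p$ bounds the dimension of the space of $P$--equivariant homomorphisms $C\to U$. A cocycle $P\to U$ restricts to such a homomorphism. If the restriction vanishes, the cocycle factors through $P/C$, which is generated by at most $2/\eta$ elements. Hence $\dim Z^1(P,U)$, and so also $\dim Z^1(P,V_1)$, is bounded in terms of $\ve$.

\emph{The subspace.} The group $G$ acts on $Z^1(P,V_1)$ by $(g\cdot z)(x)=g\,z(g^{-1}xg)$. The cocycles vanishing on $B$ form a non-zero $A$--invariant subspace. If it were $P$--invariant, its members would vanish on all $P$--conjugates of $B$. These conjugates generate $P$, since $P=VB$ is perfect and $V$ is abelian. The zero set of a cocycle is a subgroup, so the subspace would be zero.
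\end{proof}

\section{Proof of Theorems \ref{T:Main} and \ref{T:Uniform}}\label{S:Main}

Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$. To a list of $2^h$ elements of $\Gamma_0$ we attach a normal subgroup $W$ of $\Gamma_0$. For $h=0$ it is the normal closure of the element in $\Gamma_0$. For $h>0$ it is the commutator of the subgroups attached to the two halves of the list. Thus $W$ lies in the normal closure of each entry, and writing the list twice replaces $W$ by $[W,W]$. Let $W^\Gamma$ be the normal closure of $W$ in $\Gamma$.

\begin{lemma}\label{L:Short}
Let $\Delta$ have trivial core and $\delta_\Gamma(\Delta)<D$. There is a constant $C_1$ such that, if the entries of the list have norm at most $L\geq1$ and $W\ne1$, then $\vp(W^\Gamma)\not\leq\vp(\Delta)$ for some quotient $\vp\colon\Gamma\to Q$ with $\abs{Q}\leq C_1(4^hL)^{2D}$.
\end{lemma}

\begin{proof}
Since the core is trivial, $W^\Gamma\not\leq\Delta$. Take a shortest element of $W^\Gamma-\Delta$, of norm $\ell$, and separate it from $\Delta$ by $\vp\colon\Gamma\to Q$ with $\abs{Q}\leq C\ell^D$.

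We use a well known observation. In a finite group $G$ with a fixed generating set, the conjugates of a subset by words of length at most $i$ generate a subgroup that grows strictly with $i$ until it is normal. So words of length at most $\log_2\abs{G}$ suffice to generate a normal closure. Thus, for normal closures in $Q$ and in $\vp(\Gamma_0)$, it is enough to conjugate by elements of $\Gamma$, respectively $\Gamma_0$, of norm at most $\lambda=O(\log\abs{Q})$.

Suppose that $\vp(W')$ and $\vp(W'')$ are normally generated in $\vp(\Gamma_0)$ by the images of elements $y'\in W'$ and $y''\in W''$ of norm at most $l$. Then $\vp([W',W''])$ is normally generated by the images of the elements $[y',gy''g^{-1}]$ with $g\in\Gamma_0$ and $\norm{g}\leq\lambda$. These have norm at most $4l+4\lambda$. By induction, $\vp(W^\Gamma)$ is generated by images of elements of $W^\Gamma$ of norm at most $4^h(L+4\lambda)$.

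One of these elements has image outside $\vp(\Delta)$, so it lies outside $\Delta$. Hence $\ell\leq4^hL(1+4\lambda)$. As $1+4\lambda=O(\sqrt{\ell})$, we get $\ell=O((4^hL)^2)$.
\end{proof}

\begin{prop}\label{P:Main}
Let $\Gamma$ be a finitely generated group containing a non-abelian free group. A sequence of subgroups $\Delta_j$ with trivial core and $\delta_\Gamma(\Delta_j)<D$ is not asymptotically dense.
\end{prop}

\begin{proof}
We may assume $D\geq1$. Apply \S\ref{S:Large} with $\ve=1/(7D)$. Let $\Gamma_0$ be the intersection of the subgroups of $\Gamma$ of index at most $6/\eta$, and let $x_1,\dots,x_s$ generate it.

For a quotient $\vp\colon\Gamma\to Q$ with $\abs{Q}\leq N$, write $G_0=\vp(\Gamma_0)$. The elements of $Q$ that normalize a given simple factor $S$ of a large chief factor, and act on it through $Y(S)$, form a subgroup of index at most $6/\eta$. Hence each large chief factor of $G_0$ is a simple group $S$ on which $G_0$ acts through $Y(S)$. In particular, it has a field order.

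\medskip\noindent\emph{Step 1. There is $m_1$ such that, for each $j$ and all $N$ sufficiently large in terms of $j$, some quotient of order at most $N$ has $P(\I_1)\not\leq\vp(\Delta_j)$. Here $\I_1$ is the set of large chief factors of $G_0$ of field order at most $m_1$.}

Put $T=\lfloor N^\ve\rfloor$. We will choose a set $E\subset\Gamma_0$, of bounded size and norm, and form lists from $\mathcal{Y}=\{g^M: g\in E,\ 1\leq M\leq T\}$. We require two properties.
\begin{itemize}
\item[(i)] Every list of elements of $\mathcal{Y}$ has $W\neq1$.
\item[(ii)] In every quotient of order at most $N$, each non-abelian chief factor of $G_0$ outside $\I_1$ is centralized by some element of $\mathcal{Y}$.
\end{itemize}
For factors that are not large, (ii) follows from Lemma \ref{L:Large}(b) as soon as $E$ is non-empty. Consider all homomorphisms $\Gamma_0\to Y(S)$ with image containing $S$, as $S$ ranges over the simple groups of Lie type.

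Suppose first that their field orders are bounded, and let $m_1$ be a bound. Then (ii) imposes nothing more. Take $E=\{x\}$, with $x\ne1$ in a non-abelian free subgroup of $\Gamma_0$. Non-trivial normal subgroups of that free group have non-trivial commutator, which gives (i).

Suppose instead that the field orders are unbounded. Set $\nu=\lceil2n_0/\ve\rceil$ and $m_1=\nu^{2s}$. Choose such a homomorphism $\pi_*\colon\Gamma_0\to Y(S_*)$ of field order greater than $T^{2s}$. For some generator $z\in\{x_1,\dots,x_s\}$, the element $\chi\pi_*(z)$ has order greater than $T^2$. For each $i$ we can therefore choose $g_i\in\{x_i,x_iz\}$ such that $\chi\pi_*(g_i)$ has order greater than $T$. Let $E=\{z,g_1,\dots,g_s\}$. Every element of $\mathcal{Y}$ survives in the almost simple group $\pi_*(\Gamma_0)$. So $\pi_*(W)\geq S_*$, which gives (i).

For (ii), let $\pi$ be the action on a large factor of field order greater than $m_1$. Some $\chi\pi(x_i)$ has order greater than $\nu^2$, so $\chi\pi(g)$ has order at least $\nu$ for $g=z$ or $g=g_i$. By Lemma \ref{L:Order}, $\pi(g)$ has order at most $N^{n_0/\nu}\log_2N\leq T$. This gives (ii).

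In either case, list $\mathcal{Y}$ with repetitions, using fewer than $2\abs{\mathcal{Y}}$ entries, and let $W_0$ be the attached subgroup. Let $W$ be the $\lceil3\log_2\log_2N+9\rceil$--th derived subgroup of $W_0$. It is attached to a list with $4^hL=O(T^3\log^6N)$, and $W\ne1$ by (i). Since $6D\ve<1$, Lemma \ref{L:Short} gives a quotient of order at most $N$ with $\vp(W^\Gamma)\not\leq\vp(\Delta_j)$.

By (ii) and Lemma \ref{L:Core}(c), the image of $W_0$ in $G_0/P(\I_1)$ is solvable. So $\vp(W)\leq P(\I_1)$ by (F5). Conjugation by $Q$ preserves largeness and field orders, so $P(\I_1)$ is normal in $Q$. Hence $\vp(W^\Gamma)\leq P(\I_1)$, which completes Step 1.

\medskip\noindent\emph{Step 2. Passing to a subsequence.}

Assume that $(\Delta_j)$ is asymptotically dense. Choose $N=N_j\to\infty$ and quotients $\vp=\vp_j$ as in Step 1. From now on we suppress $j$, and bounded means bounded independently of $j$. After passing to a subsequence, the number of large chief factors of $G_0$ is constant, and the field order of each is either constant or tends to infinity.

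Let $\I$ consist of the factors of constant field order, and put $P=P(\I)$. For large $j$ we have $\I_1\subset\I$, so $P\not\leq\vp(\Delta_j)$. By (F3), $G_0$ induces a group of outer automorphisms of bounded order on each $S_i\in\I$. Thus a fixed finite index subgroup $\Gamma_1<\Gamma_0$ induces inner automorphisms on all of them.

Put $G=\vp(\Gamma_1)$ and $A=\vp(\Delta_j\cap\Gamma_1)$. By Lemma \ref{L:Core}(b), $P\leq G$, and we know that $P\not\leq A$. Asymptotic density and Lemma \ref{L:Core}(b) give the following for large $j$:
\begin{equation}\label{E:Dagger}
\text{in a representation of $G$ of bounded dimension, $A$--invariant subspaces are $P$--invariant.}
\end{equation}

Also, if $\psi$ is a homomorphism from $G$ to a cyclic group, then $[\psi(G):\psi(A)]$ is bounded. To see this, let $\theta$ be a faithful complex character of $\psi(G)/\psi(A)$ and apply asymptotic density to the diagonal line in $1\oplus\theta$. In particular, the field order of $A$ on each large factor outside $\I$ tends to infinity.

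\medskip\noindent\emph{Step 3. The group $A$ maps onto $\prod_\I S_i$.}

By \eqref{E:Dagger} and Lemma \ref{L:LP}, $\pi_i(A)=S_i$ for each $S_i\in\I$. If $A$ does not map onto the product, then $\pi_l=\alpha\circ\pi_i$ on $A$ for two distinct factors $S_i,S_l\in\I$ and an isomorphism $\alpha\colon S_i\to S_l$. The diagonal in $(\Ad\circ\pi_l)\oplus(\Ad\circ\alpha\circ\pi_i)$ is then $A$--invariant. It is not $P$--invariant, because $P$ maps onto $S_i\times S_l$. This contradicts \eqref{E:Dagger}.

\medskip\noindent\emph{Step 4. The group $A\cap P$ maps onto $\prod_\I S_i$.}

By Step 3 its image is normal in the product. So it is enough to rule out $\pi_i(A\cap P)=1$ for some $S_i\in\I$. In that case there is a chief factor $X/Y$ of $G_0$, with $P\leq Y$, such that $\pi_i(A\cap X)=S_i$ and $\pi_i(A\cap Y)=1$. Then $S_i$ is a section of $X/Y$, so $X/Y$ is large. By Lemma \ref{L:Core}(c) it is a factor $S_l\notin\I$.

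An element of $A$ that centralizes $X/Y$ also centralizes $\pi_i(A\cap X)=S_i$. Hence, on $A$, the map $\pi_i$ factors through $\pi_l$. Choose $a\in A$ such that $\chi\pi_l(a)$ generates $\chi\pi_l(A)$. Choose $b\in A\cap X$ such that $\pi_i(ab)$ has order $e(S_i)>N^\eta$. Since $\pi_l(b)$ is inner, the order of $\chi\pi_l(ab)=\chi\pi_l(a)$ tends to infinity. By Lemma \ref{L:Order}, $\pi_l(ab)$ has order $N^{o(1)}$. This is impossible, as $\pi_i(ab)$ is an image of $\pi_l(ab)$.

\medskip
We have shown that $P=(A\cap P)R$ and $P\not\leq A$. Proposition \ref{P:Cocycle} now contradicts \eqref{E:Dagger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By \S\ref{S:Prelim} we may divide by $\core(\Delta)$. If there were no such $\rho$, the constant sequence $\Delta$ would be asymptotically dense by Lemma \ref{L:Dense}(a). This contradicts Proposition \ref{P:Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Uniform}]
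If the statement failed for every $d$, there would be subgroups $\Delta_j$ as in Lemma \ref{L:Dense}(b), with trivial core and exponent less than $D$. This again contradicts Proposition \ref{P:Main}.
\end{proof}

\section{Proof of Corollaries \ref{C:Hyp} and \ref{C:Thin}}

\begin{proof}[Proof of Corollary \ref{C:Hyp}]
The subgroup $\Delta$ is polynomially separable in $\Lambda$. Quasiconvex subgroups have finite height \cite{GMRS}, so the core of $\Delta$ in $\Lambda$ is finite. If $\Lambda$ is non-elementary, it contains a non-abelian free group, and Theorem \ref{T:Main} applies. Otherwise $\Lambda$ is virtually infinite cyclic and $\Delta$ is finite, so any faithful representation of $\Lambda$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Thin}]
We use superrigidity, due to Margulis \cite{Mar} in higher rank and to Corlette \cite{Cor} and Gromov--Schoen \cite{GS} in rank one (see also \cite{BL}). A representation of $\Gamma$ in characteristic zero agrees on a finite index subgroup with an algebraic representation of $\B{H}$, and a representation in positive characteristic has finite image. Finite index subgroups of $\Delta$ are Zariski dense in the connected group $\B{H}$. Hence $\dim\overline{\rho(\Delta)}=\dim\overline{\rho(\Gamma)}$ for every $\rho$.

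The core of $\Delta$ is finite, by hypothesis in rank one and by the normal subgroup theorem \cite{Mar} otherwise. By the Tits alternative, $\Gamma$ and hence $\Gamma/\core(\Delta)$ contain non-abelian free groups. So Theorem \ref{T:Main} shows that $\Delta$ is not polynomially separable.
\end{proof}

\section{Proof of Theorem \ref{T:Sharp}}

The lower bound needs a short law for permutation groups whose order is polynomial in their degree.

\begin{lemma}\label{L:Law}
Fix $m$. As $T\to\infty$, there is a non-trivial word $w\in[F_2,F_2]$ of length at most $T^{3+o(1)}$ that is a law in every permutation group of degree at most $T$ and order at most $T^m$.
\end{lemma}

\begin{proof}
Put $N=T^m$. Given $j$ non-trivial words in $F_2=\innp{x,y}$ of length at most $L$, there is a non-trivial word of length $O(j^2L)$ that vanishes whenever one of them does \cite{BM11,KT}. Applying this to $x,x^2,\dots,x^j$ gives a non-trivial word $w_j$ of length $O(j^3)$ that is a law in every group $G$ with $e(G)\leq j$.

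For a non-trivial word $u$, let $u'$ be a conjugate of $u$ by a generator, chosen so that $u$ and $u'$ do not commute. Substituting $(u,u')$ for $(x,y)$ preserves non-triviality.

Let $G$ be a group as in the statement and $S^k$ a non-abelian chief factor. We claim that $e(\Aut(S))\leq T$ when $T$ is large. For alternating groups this follows from (F1) and $\abs{S}\leq N$. For the other simple groups, with finitely many exceptions, $e(\Aut(S))$ is at most the least index of a proper subgroup of $S$ \cite{GMPS}. That index is at most $T$ by Lemma \ref{L:Degree}.

Let $u=w_j$ with $j=e(\Sym(\lfloor\log_2N\rfloor))=T^{o(1)}$. The values of $u$ and $u'$ in $G$ normalize each simple factor of each non-abelian chief factor. By the claim, the values of $v=w_T(u,u')$ centralize all these factors. So the values of $v$ and $v'$ lie in the solvable radical of $G$.

Iterating the injective substitution $(x,y)\mapsto([x,y],[x,y^{-1}])$ gives a non-trivial word $d_i$ of length at most $4^i$ in the $i$--th derived subgroup of $F_2$. By (F5), we can take $w=d_i(v,v')$ with $i=\lceil3\log_2\log_2N+9\rceil$.
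\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
(a) This is the argument of \cite{LMP}, with the exponent recorded. Let $\Delta$ be a free factor of $\Lambda$, where $[\Gamma:\Lambda]=m$. Elements outside $\Lambda$ are separated by the action on $\Gamma/\Lambda$. Let $\psi\colon\Lambda\to\Delta$ be a retraction and embed $\Lambda$ in $\SL(2,\Z)$.

For $\gamma\in\Lambda-\Delta$, the element $\gamma^{-1}\psi(\gamma)$ is non-trivial and has norm $O(\norm{\gamma})$. It survives the reduction $r_p$ modulo some prime $p=O(\norm{\gamma})$ \cite{Bou}. The map $(r_p,r_p\circ\psi)\colon\Lambda\to\SL(2,\F_p)^2$ sends $\Delta$, but not $\gamma$, into the diagonal. The core in $\Gamma$ of its kernel has index at most $m!\,p^{6m}$, and the quotient by this core separates $\gamma$ from $\Delta$.

(b) Let $a,b$ belong to a basis of $\Gamma$. Let $\Lambda$ be the kernel of the map to $\Z/m$ that sends $a$ to $1$ and the other basis elements to $0$. It has a basis consisting of $a^m$ and the elements $a^{-i}xa^i$, where $0\leq i<m$ and $x\ne a$ is a basis element of $\Gamma$. Let $\Delta$ be generated by this basis with $b$ omitted.

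Write $b_i=a^iba^{-i}$ and $B_j=\innp{b_0,\dots,b_j}$. Then $b_i\in\Delta$ whenever $m\nmid i$, and so
\begin{equation}\label{E:Chain}
B_{j-1}\leq a^j\Delta a^{-j}\qquad(1\leq j\leq m-1).
\end{equation}

Let $\vp\colon\Gamma\to Q$ be a finite quotient, and let $\Gamma$ act on $Q/\vp(\Delta)$ with base point $o$. Let $t$ be the size of the orbit of $o$ under $\innp{b_{-1},b_0}$. By \eqref{E:Chain}, $B_{j-1}$ fixes $a^jo$. The orbit of $a^jo$ under $\innp{b_{j-1},b_j}\leq B_j$ has size $t$. Hence $[\vp(B_j):\vp(B_{j-1})]\geq t$ for $1\leq j\leq m-1$, and therefore
\[ \abs{Q}\geq t^{m-1}. \]

Now let $\gamma=w(b_{-1},b_0)$, with $w$ as in Lemma \ref{L:Law}. Since $\Delta\cap\innp{b_{-1},b_0}=\innp{b_{-1}}$, we have $\gamma\notin\Delta$. If $\abs{Q}\leq T^{m-1}$, then $t\leq T$, so $\gamma$ fixes $o$ and $\vp(\gamma)\in\vp(\Delta)$. Thus an element of norm at most $T^{3+o(1)}$ requires a quotient of order greater than $T^{m-1}$. This gives $\delta_\Gamma(\Delta)\geq(m-1)/3$.

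Suppose that $\Delta$ is Zariski closed for $\rho$. No non-trivial power of $b_j$ lies in $a^j\Delta a^{-j}$. By \eqref{E:Chain}, $\overline{\rho(B_{j-1})}$ has infinite index in $\overline{\rho(B_j)}$ for $0\leq j\leq m-1$, where $B_{-1}=1$. Hence $\dim\overline{\rho(\Gamma)}\geq m$.

The last assertion of the theorem follows from (b), since the exponent does not decrease when we pass to a larger ambient group.
\end{proof}

\section{Final Remarks}\label{S:Final}

Positive characteristic cannot be omitted from Theorem \ref{T:Main}. The trivial subgroup of $\SL(3,\F_p[t])$ is polynomially separable, but every complex representation of this group has finite image.

Two things prevent us from showing that $\Delta$ itself is Zariski closed. If the closure of $\Delta$ is a proper subgroup $\Lambda$, then Proposition \ref{P:Cocycle}, applied inside $\Lambda$, gives representations of $\Lambda$ that need not extend to $\Gamma$. Also, Step 4 uses the density of $\Delta$ in cyclic quotients to control field automorphisms. We therefore leave the following open.

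\begin{ques}
Is a polynomially separable quasiconvex subgroup of a hyperbolic group an intersection of finitely many subgroups, each Zariski closed in some representation?
\end{ques}

The subgroups in Theorem \ref{T:Sharp}(b) have rank growing linearly with $m$, which suggests a second question.

\begin{ques}
For a free group $\Gamma$, is $\delta_\Gamma(\Delta)$ bounded in terms of the rank of $\Delta$?
\end{ques}

\end{document}
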